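\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newcommand{\m}{\odot}
\newcommand{\Av}{\mathrm{Av}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\title{Staircases and Splittings of Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class is \emph{splittable} if it has proper subclasses $A$ and
$B$ such that each of its members can be partitioned into a member of $A$ and a
member of~$B$. Jelínek and Valtr proved that the class $\Av(\pi)$ of
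$\pi$-avoiding permutations is splittable for every sum-decomposable $\pi$
except 12, 132 and 213.

We give a short, self-contained proof of this theorem. It works directly with
permutation diagrams and needs no ordered matchings. The main step shows that,
for any $\sigma$ of order $k$, every permutation avoiding $1\oplus\sigma$ can be
colored with $4^{2k-1}$ colors so that no color contains one explicit pattern, a
staircase made of copies of~$\sigma$.
\end{abstract}

\section{Introduction}

One way to understand a class of permutations is to cut its members into a
bounded number of pieces that come from smaller classes. Claesson, Jelínek and
Steingrímsson~\cite{cjs} bounded the number of 1324-avoiding permutations in this
way. Jelínek and Valtr~\cite{jv} then asked which classes can be split at all.
Their main theorem says that $\Av(\pi)$ is splittable for all decomposable
patterns $\pi$, with the three exceptions 12, 132 and 213. They also showed that
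$\Av(\pi)$ is unsplittable for these exceptions and for all simple~$\pi$. Later,
Albert and Jelínek~\cite{aj} determined the unsplittable classes of separable
permutations, and Jelínek and Opler~\cite{jo} proved that $\Av(1342,1423)$ is
splittable although it is 1-amalgamable.

The difficulty of the main theorem lies in the patterns $1\oplus\sigma$. The only
earlier proof known to us, the one in~\cite{jv}, handles them by encoding
permutations as ordered matchings, splitting a class of matchings, and
translating the result back. In this paper we give a direct proof based on two
short lemmas. The first is a version of the distance-level argument of
Gyárfás~\cite{gyar}, which is also used in~\cite{jv}; it mentions no forbidden
pattern. The second grows a copy of $\sigma$, one point at a time, on top of a
fixed staircase. Subsection~\ref{ssec-earlier} says which ideas are borrowed and
which steps become unnecessary.

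The proof is in Section~\ref{sec-split}. Section~\ref{sec-unsplit}, which is
independent of it, recalls why simple patterns and the three exceptions give
unsplittable classes. No result from the literature is used without proof.

\subsection{Basic notions}

\subsubsection*{Diagrams and containment}
A \emph{diagram} is a finite set of points in the plane, no two on a common
horizontal or vertical line. We write $x(p)$ for the first coordinate of a
point~$p$. Reading the relative heights of the points from left to right gives a
permutation, and we call the diagram a \emph{copy} of that permutation. The
\emph{order} of the permutation is the number of points, which may be zero. A
diagram, or the corresponding permutation, \emph{contains} $\pi$ if one of its
subsets is a copy of $\pi$, and otherwise it \emph{avoids}~$\pi$. A \emph{class}
is a set of permutations closed downwards under containment. The permutations
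that avoid $\pi$, or all members of a set $F$, form the class $\Av(\pi)$
or~$\Av(F)$.

Following~\cite{jv}, we say that a point $p$ \emph{covers} a point $q$ if $p$ is
below and to the left of~$q$. A point is \emph{above} a set if it is above every
point of the set, and similarly for the other three directions.

\subsubsection*{Sums and splittings}
The \emph{direct sum} $\alpha\oplus\beta$ consists of a copy of $\alpha$ below and
to the left of a copy of~$\beta$. In the \emph{skew sum} $\alpha\ominus\beta$, the
copy of $\alpha$ is above and to the left instead. A direct sum of two nonempty
permutations is called \emph{decomposable}.

For classes $A_1,\dots,A_m$, the \emph{merge} $A_1\m\dotsb\m A_m$ is the class of
permutations whose points can be colored with $m$ colors so that color $i$ forms
a copy of a member of~$A_i$. A class $C$ is \emph{splittable} if
$C\subseteq A\m B$ for some proper subclasses $A$ and $B$ of~$C$. As noted
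in~\cite[Lemma 1.1]{jv}, the number of colors is immaterial.

\begin{observation}\label{obs-many}
If $C$ is a class and $C\subseteq\Av(\tau_1)\m\dotsb\m\Av(\tau_m)$ for some
$\tau_1,\dots,\tau_m\in C$, then $C$ is splittable.
\end{observation}
\begin{proof}
The classes $A_i=C\cap\Av(\tau_i)$ are proper subclasses of $C$, and their merge
contains~$C$. Take the least $r$ with $C\subseteq A_1\m\dotsb\m A_r$. Then
$r\ge2$, and we may put $A=C\cap(A_1\m\dotsb\m A_{r-1})$ and $B=A_r$.
\end{proof}

\subsection{Relation to the earlier proof}\label{ssec-earlier}

Several ingredients come from~\cite{jv}. The graph we use is, up to isolated
vertices, the crossing graph of their envelope matching. Our
Lemma~\ref{lem-levels} is the counterpart for diagrams of the partition into
levels and of Claim~1 in the proof of their Lemma~3.13. They also iterate this
partition, for a different purpose, in their Lemma~3.19. Our use of copies of
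$\sigma$ as barriers parallels the proof of their Lemma~3.14.

The difference is in the pattern that the color classes avoid. In~\cite{jv}, that
pattern supplies all but one of the points of a copy of $\sigma$, and the level
argument supplies the last. This almost complete copy has to be made connected
without creating the forbidden pattern. That requires auxiliary matchings $N^+$
and $N^-$, a count of crossings, and separate checks of small cases. Here the
level argument supplies \emph{all} the points of the copy of~$\sigma$. Our pattern
only has to provide a path to which they attach, so its connectivity is evident
and its avoidance of $1\oplus\sigma$ takes a few lines.

Two further steps disappear. Our graph is defined on the diagram itself and its
edges persist when points are added, so we need neither the encoding by matchings
nor the tangling operation that describes containment under it
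\cite[Lemmas 3.9, 3.10, 3.12 and 3.14]{jv}. Also, we do not require $\sigma$ to be
indecomposable, so we do not need the greedy coloring for sums of three
permutations \cite[Proposition 3.2]{jv}. In exchange, we use $4^{2k-1}$ colors
where~\cite{jv} uses four. By Observation~\ref{obs-many}, this does not affect
the theorem.

\section{Unsplittable classes and the exceptional patterns}\label{sec-unsplit}

An \emph{interval} of a diagram is a set of points that are consecutive both
horizontally and vertically. A permutation is \emph{simple} if no interval other
than the whole diagram has two or more points; in particular, 12 is simple. The
next result is from~\cite[Section 2]{jv}. The argument for simple patterns is
standard and appears in~\cite{aj}, while the one for 132 imitates the usual
induction for Ramsey numbers.

\begin{proposition}
If $\pi$ is simple, or is one of 132 and 213, then $\Av(\pi)$ is unsplittable.
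\end{proposition}
\begin{proof}
Let $C=\Av(\pi)$. For all $\alpha,\beta\in C$ we find $R(\alpha,\beta)\in C$ in
which every red-blue coloring has a red $\alpha$ or a blue~$\beta$. This suffices:
if $A$ and $B$ are classes with $\alpha\notin A$ and $\beta\notin B$, then
$R(\alpha,\beta)\notin A\m B$. If $\alpha$ or $\beta$ is empty, the empty
permutation will do, so assume that neither is.

For simple $\pi$, replace each point of $\alpha$ by a tiny copy of $\beta$, called
a block. A copy of $\pi$ in the result would meet each block in an interval of
that copy. It would therefore lie in one block or meet every block at most once,
and both are impossible. In any coloring, some block is entirely blue or every
block has a red point.

The patterns 132 and 213 are symmetric, so let $\pi=132$. Then $C$ is closed
under skew sums and under $\rho\mapsto\rho\oplus1$. By looking at the highest
point, we see that each nonempty member of $C$ arises from shorter members by one
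of these operations. We use induction on the total order of $\alpha$ and~$\beta$.
If $\alpha=\alpha'\ominus\alpha''$ with both summands nonempty, take
$R(\alpha',\beta)\ominus R(\alpha'',\beta)$, and proceed likewise if $\beta$ is
such a skew sum. Otherwise $\alpha=\alpha'\oplus1$ and $\beta=\beta'\oplus1$, and
we take $\bigl(R(\alpha',\beta)\ominus R(\alpha,\beta')\bigr)\oplus1$. If its last
point is red we use $R(\alpha',\beta)$, and if it is blue we
use~$R(\alpha,\beta')$.
\end{proof}

\section{Splittable classes and staircases}\label{sec-split}

This section proves the following theorem.

\begin{theorem}[Jelínek and Valtr {\cite[Theorem 3.1]{jv}}]\label{thm-main}
The class $\Av(\pi)$ is splittable for every decomposable permutation
$\pi\notin\{12,132,213\}$.
\end{theorem}

We start with the easy patterns, using the coloring from~\cite[Lemma 1.5]{jv}.
Call $\pi$ \emph{balanced} if $\pi=\alpha\oplus\beta$ with $\alpha$ and $\beta$
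both of order at least two.

\begin{proposition}\label{pro-easy}
If $\pi$ is balanced or $\pi=123$, then $\Av(\pi)$ is splittable.
\end{proposition}
\begin{proof}
Take $\alpha$ and $\beta$ as above, or $\alpha=\beta=1$ if $\pi=123$. In either
case $\alpha\oplus1\oplus\beta$ contains $\pi$, while $\alpha\oplus1$ and
$1\oplus\beta$ are shorter than $\pi$ and so belong to~$\Av(\pi)$. In a
$\pi$-avoiding diagram, color a point blue if it is the last point of a copy of
$\alpha\oplus1$, and red otherwise. There is no red $\alpha\oplus1$. There is no
blue $1\oplus\beta$ either, since it would extend to a copy of
$\alpha\oplus1\oplus\beta$. Now apply Observation~\ref{obs-many}.
\end{proof}

\subsection{Staircases and extendable sets}

\begin{definition}\label{def-stair}
Let $\sigma$ be a permutation of order $k\ge1$. For $1\le i\le 3k$, let $S_i$ be a
copy of $\sigma$ inside the open unit square with upper right corner $(i,-i)$. For
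$1\le i<3k$, let $p_i=(i+1,-i)$. The \emph{staircase} $\tau_\sigma$ is the
permutation formed by all the sets $S_i$ and all the points~$p_i$ (see
Figure~\ref{fig-stair}).
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\foreach \a in {0,3,6,9} {\draw[gray,dotted] (\a,-10.2)--(\a,1.8);}
\foreach \i in {1,...,9} {
  \draw (\i-1,-\i-1) rectangle (\i,-\i);
  \node at (\i-0.5,-\i-0.5) {\small $S_{\i}$};
}
\draw (2,-1)--(9,-8);
\foreach \i in {1,...,8} {\fill (\i+1,-\i) circle (3pt);}
\node[above] at (2,-1) {\small $p_1$};
\node[right] at (3,-1.9) {\small $p_2$};
\node[right] at (6,-4.9) {\small $p_5$};
\node[right] at (9,-7.9) {\small $p_8$};
\draw[dashed] (3,-2)--(2.5,0.5);
\draw[dashed] (6,-5)--(5.3,1.2);
\draw[dashed] (9,-8)--(8.3,-0.2);
\draw[fill=white] (2.5,0.5) circle (3.5pt);
\draw[fill=white] (5.3,1.2) circle (3.5pt);
\draw[fill=white] (8.3,-0.2) circle (3.5pt);
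\node[left] at (2.5,0.5) {\small $q_1$};
\node[left] at (5.3,1.2) {\small $q_2$};
\node[left] at (8.3,-0.2) {\small $q_3$};
\end{tikzpicture}
\caption{The staircase for $k=3$ consists of a copy of $\sigma$ in each square and
of the black points. The white points are those found in the proof of
Lemma~\ref{lem-grow}, here for $\sigma=231$.}\label{fig-stair}
\end{figure}

The points $p_i$ cover nothing, and outside $S_i$, a point of $S_i$ covers exactly
$p_{i-1}$ and $p_i$ (when these exist). Since the first point of $1\oplus\rho$
covers all the others, we obtain the following.

\begin{observation}\label{obs-stair}
If $\tau_\sigma$ contains a permutation $1\oplus\rho$, then so does
$\sigma\oplus21$.
\end{observation}

We regard every diagram $P$ as a graph. Two points are \emph{neighbors in $P$} if
one is above and to the left of the other, and some point of $P$ covers both. Such
a point is a \emph{witness} of the edge; the three points form a copy of 132. A
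set $K\subseteq P$ is \emph{connected in $P$} if it induces a connected subgraph.
Witnesses need not belong to $K$, and a connected set stays connected when points
are added to~$P$. For instance, the points $p_i$ form a connected set in the
staircase, because any point of $S_{i+1}$ witnesses the edge $p_ip_{i+1}$.

\begin{definition}
A subset $A$ of a diagram $P$ is \emph{up-extendable in $P$} if, for every set
$K\subseteq A$ that is connected in $P$ and has at least two points, each point of
$K$ has a neighbor in $P$ that is above~$K$. Replacing `above' by `to the right
of' defines \emph{right-extendable} sets.
\end{definition}

Both properties pass to subsets of~$A$. Reflection in the line $y=x$ preserves
covering and edges, and exchanges the two properties. It turns $1\oplus\sigma$
into $1\oplus\sigma^{-1}$, and $\tau_\sigma$ into~$\tau_{\sigma^{-1}}$.

\subsection{Proof of Theorem~\ref{thm-main}}

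We state two lemmas, deduce the theorem from them, and prove them afterwards.

\begin{lemma}\label{lem-levels}
Every diagram $P$ can be partitioned into four (possibly empty) sets, each of
which is up-extendable or right-extendable in~$P$.
\end{lemma}

\begin{lemma}\label{lem-grow}
Let $\sigma$ have order $k\ge1$, and let
$T_0\subseteq T_1\subseteq\dots\subseteq T_k$ be diagrams such that $T_0$ is a
copy of $\tau_\sigma$ and each $T_{h-1}$ is up-extendable in~$T_h$. Then $T_k$
contains $1\oplus\sigma$.
\end{lemma}

\begin{corollary}\label{cor-color}
If $\sigma$ has order $k\ge1$, then $\Av(1\oplus\sigma)$ is contained in the merge
of $4^{2k-1}$ copies of~$\Av(\tau_\sigma)$.
\end{corollary}
\begin{proof}
Let $P$ avoid $1\oplus\sigma$. Partition $P$ by Lemma~\ref{lem-levels}, then
partition each part as a diagram in its own right, and so on, for $2k-1$ rounds in
all. Suppose that one of the $4^{2k-1}$ final parts contains a copy $T_0$
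of~$\tau_\sigma$. In every round, $T_0$ falls into an up-extendable or a
right-extendable subset of the diagram being partitioned. One of the two
alternatives occurs at least $k$ times, and by reflection we may assume that it is
the first. Let $T_1\subseteq\dots\subseteq T_k$ be the diagrams containing $T_0$
that are partitioned in $k$ such rounds, starting with the latest. Each $T_{h-1}$
lies in an up-extendable part of $T_h$, so Lemma~\ref{lem-grow} finds
$1\oplus\sigma$ in $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{pro-easy}, we may assume that $\pi$ has order at least four
and is not balanced. Then $\pi$ has the form $1\oplus\sigma$ or $\sigma\oplus1$.
Rotating all diagrams by $180^\circ$ if necessary, assume that
$\pi=1\oplus\sigma$. By Corollary~\ref{cor-color} and
Observation~\ref{obs-many}, it is enough to check that $\tau_\sigma$ avoids~$\pi$.

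If it does not, then by Observation~\ref{obs-stair}, $\pi$ is obtained by deleting
one point from $\sigma\oplus21$. Deleting a point of $\sigma$ leaves a balanced
permutation. Deleting one of the last two points gives
$1\oplus\sigma=\sigma\oplus1$, so that $\sigma(1)=1$ and $\sigma(i+1)=\sigma(i)+1$
for all~$i$. Then $\pi$ is increasing, and again it is balanced. Both cases
contradict our assumption.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-levels}]
Call the highest point of each component of $P$ its \emph{root}, and let the
\emph{level} of a point be its graph distance from the root of its component. For
each point $z$ of positive level, choose as its \emph{parent} a neighbor whose
level is smaller by one. The parent is either to the left of $z$ or below $z$, and
not both. Partition the points into four sets according to this alternative and
the parity of the level, putting the roots into either of the two even sets.

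Let $K$ be a connected subset of one of the four sets, with $|K|\ge2$. The levels
of neighbors differ by at most one, so all points of $K$ have the same
level~$\ell$. A component has only one root, so $\ell\ge1$. Call a point
\emph{outer} if it is above $K$ or to the right of~$K$.

\begin{claim}
If an outer point $u$ has a neighbor $v$ that is not outer, then $u$ has a
neighbor in~$K$.
\end{claim}

The claim does not involve levels, so by reflection we may assume that $u$ is
above~$K$. Then $u$ is above $v$, and hence to the left of~$v$. As $v$ is not
outer, some point of $K$ is to the right of~$u$. If $K$ also has a point to the
left of $u$, then $K$ has an edge $pq$ with $x(p)<x(u)<x(q)$. Its witness is to the
left of $u$ and below $q$, so $u$ and $q$ are neighbors. Otherwise, let $t$ be the
highest point of~$K$. It is to the right of $u$ and not lower than $v$, so a
witness of $uv$ shows that $u$ and $t$ are neighbors. This proves the claim.

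Now take $z\in K$, and follow the parents from $z$ to obtain a path
$z_0,z_1,\dots,z_\ell=z$ in which $z_i$ has level~$i$. The root $z_0$ is above $K$,
so it is outer. For $i\le\ell-2$, the point $z_i$ has no neighbor in $K$, so by the
claim, if $z_i$ is outer then so is~$z_{i+1}$. Therefore the parent $z_{\ell-1}$ of
$z$ is outer. If it is to the left of $z$, it must be above $K$, and if it is below
$z$, it must be to the right of~$K$. Thus two of our four sets are up-extendable
and the other two are right-extendable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-grow}]
After applying increasing bijections to the two axes, we may assume that $T_0$ has
the coordinates of Definition~\ref{def-stair}. Start with the connected set
$K_0=\{p_1,\dots,p_{3k-1}\}$. For $h=1,\dots,k$ in turn, let $j=\sigma^{-1}(h)$.
Since $K_{h-1}\subseteq T_{h-1}$ is connected, the point $p_{3j-1}$ has a neighbor
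$q_j$ in $T_h$ that is above~$K_{h-1}$. Put $K_h=K_{h-1}\cup\{q_j\}$, which is
connected in~$T_h$. At the end, the points $q_1,\dots,q_k$ are all above $K_0$, and
$q_j$ is the $\sigma(j)$-th lowest of them.

Let $w_j\in T_k$ be a witness of the edge between $q_j$ and $p_{3j-1}=(3j,1-3j)$.
The set $S_{3j-2}$ lies above $p_{3j-1}$, hence above $w_j$, and to the right of the
line $x=3j-3$. So if $x(w_j)\le 3j-3$ for some $j$, then $w_j$ and $S_{3j-2}$ form a
copy of $1\oplus\sigma$. Otherwise,
\[
 3j-3<x(w_j)<x(q_j)<3j\qquad\text{for all $j$,}
\]
where the last inequality holds because $q_j$ is above its neighbor~$p_{3j-1}$.
Then $q_1,\dots,q_k$ appear in this order from left to right, and form a copy
of~$\sigma$. The point $w_1$ is to the left of $q_1$ and below $p_2$, so it covers
all of them, and we again have a copy of $1\oplus\sigma$.
\end{proof}

\subsection{Several forbidden patterns}

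By Corollary~\ref{cor-color} and Observation~\ref{obs-many}, \emph{every} class
that contains $\tau_\sigma$ but not $1\oplus\sigma$ is splittable. Here is one
consequence.

\begin{corollary}
Let $F$ be a nonempty set of indecomposable permutations, each of order at least
three. Then $\Av(\{1\oplus\rho:\rho\in F\})$ is splittable.
\end{corollary}
\begin{proof}
Let $\sigma$ be a shortest member of~$F$. If $\tau_\sigma$ contained $1\oplus\rho$
with $\rho\in F$, then so would $\sigma\oplus21$. The copy of $\rho$, being
indecomposable of order at least three, would lie in the summand $\sigma$, and so
would the point covering it. This contradicts the choice of~$\sigma$. Hence the
class contains $\tau_\sigma$ but not $1\oplus\sigma$.
\end{proof}

For $F=\{231,312\}$, this recovers the splittability of $\Av(1342,1423)$, proved
by Jelínek and Opler~\cite{jo} by a separate argument.

\section{Further directions}

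Our argument concerns decomposable patterns, and does not settle the question
from~\cite{jv} of exactly which classes $\Av(\pi)$ are splittable. It also raises
a quantitative question. The exponential bound in Corollary~\ref{cor-color} comes
from iterating the partition into levels, as does the bound of
Gyárfás~\cite{gyar} on the chromatic number of circle graphs of given clique
number. Davies and McCarty~\cite{dm} replaced the latter by a quadratic bound.

\begin{problem}
Does Corollary~\ref{cor-color} hold with a number of copies of $\Av(\tau_\sigma)$
that is polynomial in the order of~$\sigma$?
\end{problem}

\end{document}
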